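\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\pp{\partial}
\def\Int{\operatorname{int}}
\def\GL{\operatorname{GL}}

\begin{document}

\title[Split tori in $S^2\times S^2$: a short proof]{A short proof of the classification of split tori in $S^2\times S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brendel and Kim showed that Hamiltonian isotopy of split Lagrangian tori in non-monotone $S^2\times S^2$ is governed by billiards in rectangles. We give a short, self-contained proof of their theorem. Symplectic rigidity enters once: Chekanov's lower bound on displacement energy shows that the size of the billiard table is an invariant. The remaining obstructions follow by applying this fact to nearby tori and computing a parity. The billiards reduce to three reflections of a circle.
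\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}

Products of circles are the simplest Lagrangian tori in $S^2\times S^2$. When the two spheres have different areas, their Hamiltonian classification is nevertheless intricate. It was found by Brendel--Kim \cite{BK}, and the purpose of this paper is to prove it by simpler means.

We keep the normalization of \cite{BK}. Fix $\alpha>0$ and let $X_\alpha$ be the product of a sphere of area $2\alpha+2$ and a sphere of area $2\alpha$. Denote by $x,y$ the height functions of the factors, centred at the equators and scaled so that, away from the poles,
\[
  \omega = dx\wedge d\theta_1+dy\wedge d\theta_2, \qquad (\theta_1,\theta_2)\in T^2=\R^2/\Z^2 .
\]
For $\rho\geqslant 0$, put $\square_\rho=[-\rho-1,\rho+1]\times[-\rho,\rho]$. The moment map $\mu=(x,y)$ sends $X_\alpha$ onto $\square_\alpha$, and the \emph{split tori} are its fibres $T(p)=\mu^{-1}(p)$ over the points $p\in\Int\square_\alpha$. We write $L\cong L'$ if a Hamiltonian diffeomorphism of $X_\alpha$ maps $L$ to $L'$, and $L\sim L'$ if a symplectomorphism does.

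Every point $p$ lies on the boundary of $\square_{r(p)}$, where
\[
  r(x,y)=\max\{|x|-1,\,|y|\}.
\]
We call $p$ a \emph{corner} if it is a corner of this rectangle, that is, if $|x|=|y|+1$. Let $\Sigma$ be the union of the set of corners and the segment $\square_0=[-1,1]\times\{0\}$; see Figure~\ref{fig:table}.

\begin{definition}[\cite{BK}]
For $p\notin\Sigma$, the \emph{good billiard trajectory} of $p$ is the trajectory in $\square_{r(p)}$ which bounces at $p$, meets the edges at angle $\frac{\pi}{4}$ and turns back whenever it runs into a corner. It is followed in both directions of time. Its bouncing points other than corners are called \emph{admissible}, and $B(p)$ denotes the set of these. For $p\in\Sigma$, the trajectory is stationary and $B(p)=\{p\}$.
\end{definition}

\begin{theorem}[{Brendel--Kim \cite[Theorem 1.3]{BK}}]\label{thm:main}
Let $(x,y),(x',y')\in\Int\square_\alpha$. Then $T(x,y)\cong T(x',y')$ if and only if $B(x,y)$ contains one of the points $(\pm x',\pm y')$.
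\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.45]
  \fill[black!5] (-2.7,-1.7) rectangle (2.7,1.7);
  \draw[black!60,thick] (-2.7,-1.7) rectangle (2.7,1.7);
  \draw[thick] (-2,-1) rectangle (2,1);
  \draw[dashed,black!60] (-2.7,1.7)--(-1,0)--(-2.7,-1.7);
  \draw[dashed,black!60] (2.7,1.7)--(1,0)--(2.7,-1.7);
  \draw[dashed,black!60] (-1,0)--(1,0);
  \draw (0.1,1.7)--(2.7,-0.9);
  \draw[very thick] (-1.2,-1)--(0.8,1)--(2,-0.2)--(1.2,-1);
  \foreach \P in {(-1.2,-1),(0.8,1),(2,-0.2),(1.2,-1)} \fill \P circle[radius=1.4pt];
  \draw (0,0.93)--(0,1.07);
  \node at (-0.2,1.2) {\small $s=0$};
  \node at (0.95,1.18) {\small $p$};
  \node at (2.33,-0.07) {\small $\sigma(p)$};
  \node at (-1.2,-1.22) {\small $\tau(p)$};
  \node at (1.2,-1.22) {\small $\tau\sigma(p)$};
  \node at (0.55,1.5) {\small $I$};
  \node at (-2.15,1.42) {\small $\Sigma$};
  \node at (-1.3,0.78) {\small $\square_\rho$};
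  \node at (0,-1.48) {\small $\square_\alpha$};
\end{tikzpicture}
\caption{Part of the good billiard trajectory of $p$ in $\square_\rho$, for $\rho=r(p)$. The set $\Sigma$ is dashed. The segment $I$, the involutions $\sigma,\tau$ and the coordinate $s$ appear in \S\ref{ssec:probes} and \S\ref{ssec:billiards}.}
\label{fig:table}
\end{figure}

We prove this in a refined form, Theorem~\ref{thm:main2}, which also covers symplectomorphisms. No information about the symplectomorphism group of $X_\alpha$ is needed for this.

\subsection{Methods of proof}

The obstructions in \cite{BK} are quoted from Brendel's work on toric fibres \cite[Theorems B and 4.7]{Bre25}. There, one lifts a split torus to a product torus in $\C^4$ and applies Chekanov's results \cite{Che96} on the classification and monodromy of product tori. This shows that three things are preserved: the distance of $p$ to $\pp\square_\alpha$, the number of edges at that distance, and the set of corresponding disk classes. In \cite{BK}, these are fed into a case-by-case computation in relative homology, whose outcome is matched with billiard trajectories by unfolding the table.

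We use neither the lift nor any of these theorems. Our obstruction has three steps.
\begin{enumerate}
\item The number $r(p)$ is an invariant of $T(p)$. Indeed, the displacement energy of $T(p)$ is $\alpha-r(p)$ whenever $r(p)>0$.
\item A symplectomorphism taking $T(p)$ to $T(p')$ also matches the nearby split tori, by an affine map $f$ of the plane. Hence $r\circ f=r$ near $p$.
\item This identity detects corners. Away from corners, it determines one component of $f$ up to sign, and the Maslov class then forces two coefficients of the other component to be even.
\end{enumerate}
The central segment is covered by the same computation as the generic case. On the billiard side, we replace unfolding by arc length along the boundary of the table. In this coordinate all the moves are reflections of a circle, and the group they generate can be read off directly. Beyond textbook facts, the only result we quote is the general energy inequality of \cite{Che98}, stated as Theorem~\ref{thm:chekanov}.

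The individual tools are not new. Step (2) is Chekanov's method of versal deformations \cite{Che96}. It was combined with the energy inequality by Chekanov--Schlenk \cite[Section 2]{CS} and applied to toric fibres by Brendel \cite{Bre23}. The possibility of using it in place of the lift is mentioned in \cite[Section 4]{Bre25}, together with the caveat that displacement energies of toric fibres are hard to find in general. Our point is that in $X_\alpha$ the values we need are easy to find, and that they give the entire obstruction. The comparison of areas and Maslov indices has a counterpart in \cite[Lemma 2.7]{BK}, and our treatment of trajectories hitting a corner follows \cite[Lemma 2.2]{BK}. Viewing such a billiard as a pair of boundary involutions goes back to John \cite{John}; see also \cite{NT}.

As in \cite{BK}, the isotopies come from symmetric probes. These originate in the work of McDuff \cite{McD} and Abreu--Borman--McDuff \cite{ABM}, and were used to produce isotopies between fibres in \cite[Theorem A]{Bre25}. We reproduce that argument in the one case we need. Schmitz \cite[Example 1.1]{Sch} moves tori along the level sets of $r$ in another way, using almost toric fibrations.

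\subsection{Structure of the paper}
Section~\ref{sec:main} contains the proof. The isotopies are constructed in \S\ref{ssec:probes}--\S\ref{ssec:billiards}, and steps (1)--(3) occupy \S\ref{ssec:energy}--\S\ref{ssec:proof}. Section~\ref{sec:discussion} contains a remark on monodromy and a question.

\section{Main theorem}\label{sec:main}

The \emph{flips} $a(x,y)=(-x,y)$ and $b(x,y)=(x,-y)$ generate a group $K$ of order four. Turning one of the spheres upside down shows that
\begin{equation}\label{eq:flips}
  T(p)\cong T(p')\quad\text{for all } p'\in Kp.
\end{equation}
We will twice use the standard fact that two smoothly embedded closed disks of equal area in a sphere are Hamiltonian isotopic.

\subsection{Symmetric probes}\label{ssec:probes}

By a \emph{chord} of $\square_\rho$ we mean its intersection with a line of slope $\pm1$.

\begin{lemma}\label{lem:probe}
Let $0<\rho<\alpha$ and let $p,p'$ be the ends of a chord of $\square_\rho$. If neither is a corner, then $T(p)\cong T(p')$.
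\end{lemma}

\begin{proof}
By \eqref{eq:flips}, we may assume that the chord lies on a line $x+y=c$. Prolong it at its two ends by the vectors $\pm(\alpha-\rho)(1,-1)$. Since $p,p'$ are not corners, the resulting segment $I$ ends at interior points of edges of $\square_\alpha$. The Hamiltonian $x+y$ generates the simultaneous rotation of both spheres, which is free except over the vertices of $\square_\alpha$. We can therefore reduce its level set $Z=\mu^{-1}(I)$.

The closed surface $Z/S^1$ consists of one point over each end of $I$ and, in between, a cylinder with area form $dy\wedge d(\theta_2-\theta_1)$. Thus it is a sphere, in which $T(p)/S^1$ and $T(p')/S^1$ both bound disks of area $\alpha-\rho$. Choose a Hamiltonian on $Z/S^1$ whose flow carries the first circle to the second, pull it back to $Z$ and extend it to $X_\alpha$. The extension is $S^1$-invariant along $Z$, so its flow preserves $Z$ and covers the flow on the quotient. It therefore carries $T(p)$ to $T(p')$.
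\end{proof}

\subsection{Billiards}\label{ssec:billiards}

For $\rho>0$, let $s\in\R/(8\rho+4)\Z$ be the clockwise arc length on $\pp\square_\rho$, measured from $(0,\rho)$. On the top edge we have $s=x$. Let $\sigma$ and $\tau$ be the involutions of $\pp\square_\rho$ which exchange the ends of each chord of slope $-1$ and $+1$, respectively. As one leaves the upper right corner $s=\rho+1$ in either direction, $x+y$ decreases at unit speed until one reaches the opposite corner. Hence $\sigma$ is the reflection about $s=\rho+1$, and we have
\begin{equation}\label{eq:reflections}
  a(s)=-s,\qquad \sigma(s)=2\rho+2-s,\qquad b(s)=4\rho+2-s.
\end{equation}
The products $\sigma a$ and $b\sigma$ are the translations by $2\rho+2$ and $2\rho$. The group generated by the three reflections is thus
\begin{equation}\label{eq:G}
  G=\{\,s\mapsto\pm s+2k+2l\rho \mid k,l\in\Z\,\}.
\end{equation}

\begin{lemma}\label{lem:billiard}
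Let $0<\rho<\alpha$ and let $p,p'\in\pp\square_\rho$ be points which are not corners. Then $Kp'$ meets $B(p)$ if and only if $p'\in Gp$. In that case, $T(p)\cong T(p')$.
\end{lemma}

\begin{proof}
The trajectory of $p$ is traced by applying $\sigma$ and $\tau$ alternately. This remains true at a corner: there one of the two chords is a single point, so the corresponding involution fixes the corner and the next one sends the trajectory back. Hence $B(p)$ is the orbit of $p$ under $W=\langle\sigma,\tau\rangle$, with the corners removed. Conjugation by either flip exchanges $\sigma$ and $\tau$, so $G=KW$. Since flips preserve the set of corners, the first claim follows.

Now consider a shortest sequence of moves $\sigma,\tau$ from $p$ to a given point of $B(p)$. It visits no corner, because a corner can only be left by undoing the previous move. Lemma~\ref{lem:probe} thus applies to every step, and \eqref{eq:flips} finishes the proof.
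\end{proof}

\subsection{Displacement energy}\label{ssec:energy}

The \emph{displacement energy} $e(L)$ is the infimum of $\int_0^1(\max H_t-\min H_t)\,dt$ over all Hamiltonians $H$ whose time-one map takes $L$ off itself, with $\inf\varnothing=\infty$. It is invariant under symplectomorphisms.

\begin{theorem}[Chekanov \cite{Che98}]\label{thm:chekanov}
Let $L$ be a closed Lagrangian submanifold of a closed symplectic manifold, and let $J$ be a compatible almost complex structure. If all non-constant $J$-holomorphic spheres and all non-constant $J$-holomorphic disks with boundary on $L$ have area at least $A$, then $e(L)\geqslant A$.
\end{theorem}

Each circle factor of $T(p)$ cuts its sphere into two caps. The four caps have areas $\alpha-\lambda_i(p)$, where
\begin{equation}\label{eq:lambda}
  \lambda_1=x-1,\qquad \lambda_2=-x-1,\qquad \lambda_3=y,\qquad \lambda_4=-y.
\end{equation}
Since $r=\max_i\lambda_i$, the smallest cap has area $\alpha-r(p)$.

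\begin{lemma}\label{lem:r}
If $T(p)\sim T(p')$, then $r(p)=r(p')$.
\end{lemma}

\begin{proof}
We show that, for every $p\in\Int\square_\alpha$,
\begin{equation}\label{eq:energy}
  e(T(p))\geqslant\alpha-r(p),\quad\text{with equality if } r(p)>0.
\end{equation}
This suffices, since $r(p)>r(p')\geqslant0$ then gives $e(T(p))<e(T(p'))$.

Let $J$ be the product complex structure. A non-constant holomorphic sphere, or disk with boundary on $T(p)$, has a non-constant component. By the open mapping theorem, the image of this component meets one of the open caps, and it does so in an open and closed subset. So it covers that cap, and the curve has area at least $\alpha-r(p)$. Theorem~\ref{thm:chekanov} gives the inequality.

Suppose that $r(p)>0$ and choose $A$ with $\alpha-r(p)<A<\alpha$. Let $h,\theta$ be the height and the angle on the sphere containing the smallest cap. This cap is Hamiltonian isotopic to a disk in the region $\{|h|<A,\ 0<\theta<\frac12\}$, which has area $A$. Any Hamiltonian equal to $h/2$ on $\{|h|\leqslant A\}$ displaces this region, and its oscillation can be taken arbitrarily close to $A$. Pulling back to $X_\alpha$, we get $e(T(p))\leqslant A$, and hence equality in \eqref{eq:energy}.
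\end{proof}

\subsection{Versal deformations}\label{ssec:versal}

Multiplying each cap by a point of the other circle gives classes $D_1,\ldots,D_4\in H_2(X_\alpha,T(p);\Z)$, where $D_i$ has area $\alpha-\lambda_i(p)$ and Maslov index $2$. These classes form a basis, by the exact sequence of the pair: $D_1+D_2$ and $D_3+D_4$ come from a basis of $H_2(X_\alpha)$, and $\pp D_1,\pp D_3$ is a basis of $H_1(T(p))$.

\begin{lemma}\label{lem:versal}
Suppose that $T(p)\sim T(p')$. Then there is an affine map $f\colon\R^2\to\R^2$ with $f(p)=p'$ and linear part in $\GL(2,\Z)$ such that
\begin{enumerate}
\item[\rm(i)] $r\circ f=r$ near $p$;
\item[\rm(ii)] $\lambda_i\circ f=\sum_j n_{ij}\lambda_j$ for each $i$, with integers $n_{ij}$ satisfying $\sum_j n_{ij}=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi$ be a symplectomorphism with $\phi(T(p))=T(p')$. We view $U=\mu^{-1}(\Int\square_\alpha)=\Int\square_\alpha\times T^2$ as a subset of $T^*T^2$, so that split tori are graphs of constant one-forms. For $q$ in a small disk $V$ around $p$, the Lagrangian $\phi(T(q))$ lies in $U$ and is $C^1$-close to $T(p')$. It is therefore the graph of a closed one-form, which we write as
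\[
  f(q)+dg_q,\qquad f(q)\in\R^2,\quad g_q\in C^\infty(T^2).
\]
Note that $f(p)=p'$. Since $f(q)$ is the mean value of the form and $\Int\square_\alpha$ is convex, the graphs of $f(q)+t\,dg_q$ lie in $U$ for $0\leqslant t\leqslant1$. Cutting off $g_q$ yields a Hamiltonian isotopy supported in $U$ whose time-one map $\psi_q$ satisfies
\[
  \psi_q\phi\,(T(q))=T(f(q)).
\]
By Lemma~\ref{lem:r}, this proves (i).

Both $U$ and $\mu^{-1}(V)$ deformation retract onto each split torus they contain, and the resulting identifications of relative homology respect the classes $D_i$. Under these identifications, the isomorphism
\[
  (\psi_q\phi)_*\colon H_2(X_\alpha,T(q))\to H_2(X_\alpha,T(f(q)))
\]
is the map $\phi_*\colon H_2(X_\alpha,\mu^{-1}(V))\to H_2(X_\alpha,U)$, because $\psi_q$ is isotopic to the identity through maps preserving $U$. In particular, it does not depend on $q$. Write the preimage of $D_i$ as $\sum_j n_{ij}D_j$, with $(n_{ij})\in\GL(4,\Z)$. Maslov index and area are preserved, so
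\[
  \sum_j n_{ij}=1,\qquad \alpha-\lambda_i(f(q))=\sum_j n_{ij}\bigl(\alpha-\lambda_j(q)\bigr).
\]
The terms in $\alpha$ cancel, and we obtain (ii) on $V$. By \eqref{eq:lambda}, it follows that $f$ is the restriction of an affine map with integral linear part. Inverting $(n_{ij})$ expresses the $\lambda_j$ as integral combinations of the $\lambda_i\circ f$, so the linear part has an integral inverse.
\end{proof}

\subsection{Proof of main theorem}\label{ssec:proof}

Theorem~\ref{thm:main} is the equivalence of the first two statements below.

\begin{theorem}\label{thm:main2}
Let $p,p'\in\Int\square_\alpha$ and $\rho=r(p)$. The following are equivalent.
\begin{enumerate}
\item[\rm(1)] $Kp'$ meets $B(p)$.
\item[\rm(2)] $T(p)\cong T(p')$.
\item[\rm(3)] $T(p)\sim T(p')$.
\item[\rm(4)] If $p\in\Sigma$, then $p'\in Kp$. If $p\notin\Sigma$, then $p'$ lies on $\pp\square_\rho$, is not a corner, and satisfies $s(p')\in\pm s(p)+2\Z+2\rho\Z$.
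\end{enumerate}
\end{theorem}

\begin{proof}
The implications (4) $\Leftrightarrow$ (1) $\Rightarrow$ (2) follow from \eqref{eq:flips} if $p\in\Sigma$, and from Lemma~\ref{lem:billiard} and \eqref{eq:G} otherwise. Clearly (2) implies (3). We assume (3) and prove (4). By Lemma~\ref{lem:r}, we have $r(p')=\rho$.

Near a point which is not a corner, $r$ is one of the functions $|y|$, $|x\pm1|$, so it is the absolute value of an affine function. This fails near a corner, where $dr$ takes both a value $\pm dx$ and a value $\pm dy$. By Lemma~\ref{lem:versal}(i), $p$ is therefore a corner if and only if $p'$ is. In that case $p'\in Kp$, and we are done.

Suppose that neither point is a corner. We may assume that
\begin{equation}\label{eq:top}
  y(p)=y(p')=\rho,\qquad |x(p)|,\,|x(p')|<\rho+1 .
\end{equation}
For $\rho=0$ this is automatic. For $\rho>0$, flips move each point into the first quadrant, and $\sigma$ maps the part $\rho+1<s\leqslant2\rho+1$ of the right edge to the part $1\leqslant s<\rho+1$ of the top edge. By Lemma~\ref{lem:billiard} and \eqref{eq:G}, these moves affect neither (3) nor (4).

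Apply Lemma~\ref{lem:versal} to points satisfying \eqref{eq:top}. Near both of them we have $r=|y|$, so (i) says that $|y\circ f|=|y|$ near $p$. As $f$ is affine, this gives $y\circ f=\pm y$. By (ii) for $i=1$, writing $n_j=n_{1j}$, we have
\[
  x\circ f=(n_1-n_2)\,x+(n_3-n_4)\,y+(1-n_1-n_2).
\]
The linear part of $f$ has determinant $\pm1$, so $n_1-n_2=\pm1$. Hence $1-n_1-n_2=n_3+n_4$ is even, and so is $n_3-n_4$. Evaluating at $p$, we find
\[
  x(p')\in\pm x(p)+2\Z+2\rho\Z .
\]
For $\rho>0$ this is (4), since $s=x$ on the top edge. For $\rho=0$, we have $|x(p)|,|x(p')|<1$, so $x(p')=\pm x(p)$, which is again (4).
\end{proof}

\section{Open questions and discussion}\label{sec:discussion}

\begin{remark}
The proof also controls monodromy. Suppose that $\phi(T(p))=T(p')$ and that \eqref{eq:top} holds with $\rho>0$. Then $y\circ f=y$. Taking boundaries of the classes $\sum_j n_{ij}D_j$ shows that $\phi^{-1}$ acts on first homology, in the basis $\pp D_1,\pp D_3$, by the transpose of the linear part of $f$. This is a matrix $\left(\begin{smallmatrix}\pm1&0\\2k&1\end{smallmatrix}\right)$ with $k\in\Z$, and so is its inverse. We recover the form of the matrices in \cite[Lemma 3.1]{BK}, now for all symplectomorphisms.
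\end{remark}

The product structure of $X_\alpha$ is what makes \eqref{eq:energy} easy. For other toric surfaces, the displacement energy of many fibres is computed in \cite[Theorem C]{Sch}. In view of \cite[Question 7.1]{BK}, we ask the following.

\begin{question}
Do the three steps above give all obstructions to Hamiltonian isotopy between toric fibres in the one-point blow-up of $\C P^2$?
\end{question}

\end{document}
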